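\documentclass[11pt]{amsart}
\usepackage{amsmath}
\usepackage{amssymb}

\theoremstyle{plain}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\theoremstyle{remark}
\newtheorem{remark}{Remark}[section]

\begin{document}
\title[A short proof of convergence for a damped hyperbolic equation]{A short
proof of weak convergence for a semilinear hyperbolic equation with vanishing
damping term and convex potential}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\noindent\textbf{Abstract} R. May proved that all solutions of the equation
\begin{equation*}
\ddot u(t)+\gamma(t)\dot u(t)+Au(t)+f(u(t))=0,\quad t\geq 0,
\end{equation*}
with a convex potential and a nonincreasing damping term
$\gamma(t)\geq K(1+t)^{-\alpha}$, converge weakly to equilibria, provided that
$\alpha\leq\frac12$, or that $\alpha<1$ and $\dot\gamma$ obeys an additional
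bound. He also estimated the decay of the energy in each case. We derive both
theorems from one differential inequality for an explicit Lyapunov function, in
which the weight of the cross term depends on whether the solution is approaching
a given equilibrium or moving away from it. No iteration, integrating factor or
Gronwall lemma is needed. The same proof removes the bound on $\dot\gamma$ as
soon as $t^{2\alpha-1}\gamma(t)\to0$.

\smallskip
\noindent\textbf{keywords}: Damped hyperbolic equation, vanishing damping,
convex potential, Lyapunov function, weak convergence.

\noindent{\small\textbf{AMS classification numbers:}} 34G20, 35B40, 35L70.

\section{Introduction and statement of results}

We work in the setting of \cite{CF,M}. Two real Hilbert spaces $V$ and $H$ are
given, with $V\hookrightarrow H\hookrightarrow V'$ continuously and densely. The
symbols $\langle\cdot,\cdot\rangle$ and $|\cdot|$ refer to $H$. The operator
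$A:V\to V'$ is linear and bounded, and the form
$a(v,z)=\langle Av,z\rangle_{V',V}$ is symmetric, nonnegative and semi-coercive:
for some $\lambda\geq0$ and $\mu>0$,
\begin{equation}\label{coer}
\mu\|v\|_V^2\leq a(v,v)+\lambda|v|^2\quad\text{for all }v\in V.
\end{equation}
The map $f:V\to V'$ is the differential of a convex function $F\in C^1(V)$. The
potential $\phi(v)=\frac12a(v,v)+F(v)$ is then convex and of class $C^1$, with
$\phi'(v)=Av+f(v)$, and we suppose that it attains its minimum. Finally, the
damping term $\gamma\in W^{1,1}_{loc}(\mathbb R^+)$ is nonnegative and
nonincreasing.

This note concerns the behavior for large $t$ of the solutions of
\begin{equation}
\ddot u(t)+\gamma(t)\dot u(t)+Au(t)+f(u(t))=0,\quad t\geq0. \tag{E}
\end{equation}
Solutions are taken in
$W^{1,1}_{loc}(\mathbb R^+,V)\cap W^{2,1}_{loc}(\mathbb R^+,H)$, and (E) is
required to hold almost everywhere. The energy of a solution $u$ is
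\begin{equation*}
\mathcal E(t)=\tfrac12|\dot u(t)|^2+\phi(u(t))-\min\phi .
\end{equation*}

Weak convergence for constant damping goes back to Alvarez \cite{Al}. Cabot and
Frankel \cite{CF} established it for \emph{bounded} solutions when $\gamma(t)$
lies between two positive multiples of $(1+t)^{-\alpha}$, $0<\alpha<1$, and they
asked whether boundedness has to be assumed. May responded with the next two
theorems, which are the main results of \cite{M}.

\begin{theorem}[R. May]\label{th1}
Suppose that $\gamma(t)\geq K(1+t)^{-\alpha}$ on $\mathbb R^+$, where $K>0$ and
$0\leq\alpha\leq\frac12$. Then each solution of (E) has a weak limit in $V$ as
$t\to+\infty$, this limit minimizes $\phi$, and $\mathcal E(t)=o(1/t)$.
\end{theorem}

\begin{theorem}[R. May]\label{th2}
Suppose that $\gamma(t)\geq K(1+t)^{-\alpha}$ on $\mathbb R^+$, where $K>0$ and
$0\leq\alpha<1$, and that $\dot\gamma(t)\leq-\alpha\gamma(t)/(1+t)$ almost
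everywhere on some half-line $[t_0,+\infty[$. Then each solution of (E) has a
weak limit in $V$ as $t\to+\infty$, this limit minimizes $\phi$, and
$\mathcal E(t)=o(1/t^{1+\bar\alpha})$ for all $\bar\alpha<\alpha$.
\end{theorem}

The proof in \cite{M} has two stages. Weighted integrals of $\mathcal E$ are
first estimated by a bootstrap on the exponent of the weight. A separate
argument, taken from \cite{Al,CF}, then shows that
$p(t)=\frac12|u(t)-v|^2$ has a limit for every minimizer $v$. It uses the
integrating factor $\exp\int\gamma$ and Fubini's theorem. Later papers removed
the bootstrap but kept the second stage. Balti and May \cite{BM1} and Elloumi,
May and Mnasri \cite{EMM} use a single power weight, under hypotheses that force
$\gamma(t)$ to be of exact order $t^{-\alpha}$. For $V=H$, Balti and May
\cite{BM2} and Attouch and Cabot \cite{AC} use a Lyapunov function built on the
solution $h(t)=\int_t^{\infty}\exp(-\int_t^s\gamma)\,ds$ of
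$\dot h=\gamma h-1$, and this requires control of the product $\gamma h$. The
endpoint rate $o(1/t^{1+\alpha})$ is obtained for $V=H$ in \cite{AC,BM2,EMM}.
For $\gamma(t)=3/t$, Jang and Ryu \cite{JR} replace the second stage by solving
a linear differential equation that involves the difference of two Lyapunov
functions.

Here the two stages are merged into one inequality, which covers both of May's
theorems at once. It gives the following statement.

\begin{theorem}\label{th3}
Suppose that, for some $K>0$ and $0\leq\alpha<1$,
\begin{equation}\label{hyp}
\gamma(t)\geq\frac{K}{(1+t)^{\alpha}}\ \text{ on }\mathbb R^+
\qquad\text{and}\qquad\lim_{t\to+\infty}t^{2\alpha-1}\gamma(t)=0 .
\end{equation}
Then each solution of (E) has a weak limit in $V$ as $t\to+\infty$, this limit
minimizes $\phi$, and $\mathcal E(t)=o\big(\gamma(t/2)/t\big)$.
\end{theorem}

Theorems \ref{th1} and \ref{th2} follow in a few lines, the latter with
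$\bar\alpha=\alpha$ allowed. Condition \eqref{hyp} also holds for every damping
term in the class of Cabot and Frankel described above, so their question is
answered with no bound on $\dot\gamma$.

The idea of the proof is as follows. Lyapunov functions for (E) usually combine
$\mathcal E$, $p$ and a cross term $w\dot p$; see \cite{SBC,BM2,AC}.
Differentiating $p+w\dot p$ leaves the term $(1+\dot w-\gamma w)\dot p$, whose
sign is unknown. One normally cancels it by choosing $w=h$, or integrates it by
parts, which brings in $\dot\gamma$. We make it negative instead, by taking a
large weight $w$ when $\dot p>0$ and a small one when $\dot p\leq0$. It then
controls $|\dot p|$, and the convergence of $p$ is immediate. We have not met
this switch of weights elsewhere, although the use of the positive part of
$\dot p$ is due to Alvarez \cite{Al}. The other ingredients are known:
inequality \eqref{anchor} comes from \cite{CF}, the passage from an integral
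bound to a pointwise rate is as in \cite{M}, and the identification of the limit
is Opial's argument \cite{Op}. All of them are proved below.

\section{Proof of Theorems \ref{th1}, \ref{th2} and \ref{th3}}

Fix a solution $u$ of (E) and a minimizer $v$ of $\phi$, and put
$p=\frac12|u-v|^2$, so that $\dot p=\langle\dot u,u-v\rangle$. By the regularity
of $u$ and $\phi$, the functions $\mathcal E$ and $\dot p$ are locally absolutely
continuous. Testing (E) with $\dot u$ gives, almost everywhere,
\begin{equation}\label{energy}
\dot{\mathcal E}=-\gamma|\dot u|^2 .
\end{equation}
Testing (E) with $u-v$ and using the convexity inequality
$\langle\phi'(u),u-v\rangle_{V',V}\geq\phi(u)-\min\phi$ gives, almost everywhere,
\begin{equation}\label{anchor}
\ddot p+\gamma\dot p=|\dot u|^2-\langle\phi'(u),u-v\rangle_{V',V}
\leq\tfrac32|\dot u|^2-\mathcal E .
\end{equation}
Everything rests on the next lemma.

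\begin{lemma}\label{key}
If \eqref{hyp} holds, then
$\displaystyle\int_0^{+\infty}\Big(\frac{\mathcal E}{\gamma}+|\dot p|\Big)dt<\infty$.
\end{lemma}

\begin{proof}
The two weights are
\begin{equation*}
b(t)=\frac2K(1+t)^\alpha,\qquad c(t)=\frac1{2\gamma(t)} .
\end{equation*}
They are nondecreasing and locally absolutely continuous, and they satisfy
$\gamma b\geq2$ and $\gamma c=\frac12$. In particular $0<c\leq b$. By
\eqref{hyp}, both $\dot b$ and
$b\dot b/c=8\alpha K^{-2}(1+t)^{2\alpha-1}\gamma$ tend to $0$, so there is
$T\geq0$ such that
\begin{equation*}
\dot b\leq\tfrac12\quad\text{and}\quad 2b\dot b\leq\tfrac12c
\quad\text{on }[T,+\infty[.
\end{equation*}
With $x^+=\max(x,0)$, consider the locally absolutely continuous function
\begin{equation*}
L=b^2\mathcal E+p+c\,\dot p+(b-c)\,\dot p^{\,+}.
\end{equation*}
Given $t\geq T$, let $w$ stand for the function $b$ if $\dot p(t)>0$, and for the
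function $c$ otherwise. At the point $t$ we have
\begin{equation*}
L=b^2\mathcal E+p+w\dot p\geq\tfrac12b^2|\dot u|^2+\tfrac12|u-v|^2-b|\dot u||u-v|\geq0 .
\end{equation*}
Almost everywhere, the derivative of $\dot p^{\,+}$ equals $\ddot p$ where
$\dot p>0$, and equals $0$ at the other points, since these are minima of
$\dot p^{\,+}$. Hence \eqref{energy} and \eqref{anchor} give, for almost every
$t\geq T$,
\begin{align*}
\dot L&=2b\dot b\,\mathcal E-\gamma b^2|\dot u|^2+(1+\dot w)\dot p+w\ddot p\\
&\leq(2b\dot b-w)\,\mathcal E+\big(\tfrac32w-\gamma b^2\big)|\dot u|^2
+(1+\dot w-\gamma w)\,\dot p .
\end{align*}
The first coefficient is at most $-\frac12c$, because $w\geq c$. The second is
negative, because $\gamma b^2\geq2b\geq2w$. The third is
$1+\dot b-\gamma b\leq-\frac12$ if $\dot p>0$, and
$1+\dot c-\gamma c\geq\frac12$ if $\dot p\leq0$. Therefore
\begin{equation*}
\dot L\leq-\tfrac12\big(c\,\mathcal E+|\dot p|\big)
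\quad\text{a.e. on }[T,+\infty[.
\end{equation*}
Since $L\geq0$, we obtain $\int_T^{+\infty}(c\,\mathcal E+|\dot p|)\,dt\leq2L(T)$.
\end{proof}

\noindent\textbf{Proof of Theorem \ref{th3}:} As $\mathcal E$ and $\gamma$ are
nonincreasing, Lemma \ref{key} yields
\begin{equation*}
\frac t2\,\frac{\mathcal E(t)}{\gamma(t/2)}\leq
\int_{t/2}^{t}\frac{\mathcal E(s)}{\gamma(s)}\,ds\longrightarrow0
\quad\text{as }t\to+\infty .
\end{equation*}
This is the stated rate, and it implies $\phi(u(t))\to\min\phi$. The lemma also
shows that $\dot p$ is integrable, so $|u(t)-v|$ has a finite limit for every
minimizer $v$.

Since $F$ is convex and $f(v)=-Av$, we have $F(u)-F(v)\geq-a(v,u-v)$, that is,
$\phi(u)-\min\phi\geq\frac12a(u-v,u-v)$. Then \eqref{coer} gives
$\mu\|u-v\|_V^2\leq2\mathcal E+2\lambda p$, so $u$ is bounded in $V$.

It remains to check that any two weak sequential cluster points $z_1,z_2\in V$ of
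$u(t)$, as $t\to+\infty$, coincide. Both are minimizers, because the continuous
convex function $\phi$ is weakly lower semicontinuous on $V$. Consequently
\begin{equation*}
2\langle u(t),z_2-z_1\rangle=|u(t)-z_1|^2-|u(t)-z_2|^2+|z_2|^2-|z_1|^2
\end{equation*}
has a limit. Computing it along the two sequences of times, we find
$\langle z_1,z_2-z_1\rangle=\langle z_2,z_2-z_1\rangle$, whence $z_1=z_2$.
\hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th1}:} Let
$\ell=\lim_{t\to+\infty}\gamma(t)$. If $\ell=0$, then \eqref{hyp} holds because
$2\alpha-1\leq0$. If $\ell>0$, it holds with $(\ell,0)$ in place of
$(K,\alpha)$. In both cases Theorem \ref{th3} applies, and
$\gamma(t/2)\leq\gamma(0)$ gives $\mathcal E(t)=o(1/t)$. \hfill$\square$

\medskip
\noindent\textbf{Proof of Theorem \ref{th2}:} The bound on $\dot\gamma$ says that
$(1+t)^\alpha\gamma(t)$ is nonincreasing for $t\geq t_0$, so
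$\gamma(t)=O(t^{-\alpha})$. Thus
$t^{2\alpha-1}\gamma(t)=O(t^{\alpha-1})\to0$, and Theorem \ref{th3} gives the
weak convergence together with $\mathcal E(t)=o(1/t^{1+\alpha})$.
\hfill$\square$

\begin{remark}
The damping term itself need not be monotone or continuous. Let $\gamma$ be
measurable with $K(1+t)^{-\alpha}\leq\gamma(t)\leq g(t)$, where $K>0$,
$0\leq\alpha<1$, and $g\in W^{1,1}_{loc}(\mathbb R^+)$ is nonincreasing with
$t^{2\alpha-1}g(t)\to0$. Taking $c=1/(2g)$, we have $\gamma c\leq\frac12$, and
the same proof gives the weak convergence and $\mathcal E(t)=o(g(t/2)/t)$.
\end{remark}

\end{document}
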